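\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}\def\FF{\mathbb{F}}
\def\cO{\mathcal{O}}\def\cR{\mathcal{R}}\def\cK{\mathcal{K}}
\def\cG{\mathcal{G}}\def\cU{\mathcal{U}}\def\cN{\mathcal{N}}
\def\ee{\mathbf{e}}\def\fm{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{$K_2$, $q$-Painlev\'e I, and the Gukov--Su{\l}kowski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

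\begin{abstract}
Gukov and Su{\l}kowski proposed that topological recursion quantizes a curve in $\CC^*\times\CC^*$ to a $q$-difference equation when the symbol of the two coordinates is torsion in $K_2$. We show that this fails in genus zero. The counterexamples are conifold fibers of the mirror family of local $\FF_1$, one for each root of unity. Our first theorem says that their wave functions are annihilated by no nonzero $q$-difference operator, of any order, with coefficients algebraic in $\hbar$ and $q=e^{\hbar}$. The second says that, with finitely many possible exceptions, the coefficients cannot even be convergent in $\hbar$. The obstruction is a formal solution of the first $q$-Painlev\'e equation.
\end{abstract}
\maketitle

\section{Introduction}

The topological recursion of Eynard and Orantin \cite{EO,BKMP} attaches to a curve $P(x,y)=0$ in $\CC^*\times\CC^*$ a formal WKB series $\psi$, its \emph{wave function}. In knot theory and topological string theory, the analogous partition functions satisfy linear $q$-difference equations. Gukov and Su{\l}kowski \cite{GS} proposed that $\psi$ should likewise be annihilated by a \emph{quantum curve} $\hat P(\hat x,\hat y;q)$, where $\hat y\hat x=q\hat x\hat y$ and $q=e^\hbar$. Their criterion for a curve to be quantizable is that the symbol $\{x,y\}$ be torsion in $K_2$ of its function field. The purpose of this paper is to show that the criterion does not guarantee such an equation.

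The evidence in $\CC^*\times\CC^*$ includes the mirror curves of $\CC^3$ and the resolved conifold \cite{Zh1}, and the curves attached to torus knots \cite{DPSS,HS}. There are also general existence theorems for differential quantum curves in $\CC^2$ \cite{BoE,EGMO}. Recently Guo and Zhang \cite{GZ} quantized the genus-one mirror curves of toric weak del Pezzo surfaces, using a non-perturbative wave function and quantum-corrected coefficients. Our question concerns the nature of such corrections: can they be summed to functions of $q$? It is sharpest in genus zero, where $\psi$ needs neither theta functions nor a choice of cycles.

For $\gamma^4=t(1+\gamma)$, consider the nodal rational curve
\begin{equation}\label{curve}
C_\gamma:\quad ty^2-(x^2-Hx+t)\,y+tx=0,\qquad H=2\gamma^2+t/\gamma .
\end{equation}
It is a conifold fiber of the mirror family of local $\FF_1$, with mass parameter $t$. For $t=e^{i\vartheta}$ with $-\pi<\vartheta\le\pi$, the \emph{principal root} $\gamma(t)$ is the continuation in $\vartheta$ of the positive root of $\gamma^4=1+\gamma$.

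\begin{thma}[Lemma \ref{symbol} and Theorem \ref{tA}]
Let $t$ be a root of unity and $\gamma=\gamma(t)$. Then $\{x,y\}\in K_2(\CC(C_\gamma))$ is torsion. Nevertheless, for every base point, the wave function of $C_\gamma$ is annihilated by no nonzero polynomial in $\hat x,\hat y$ with coefficients algebraic over $\CC(\hbar,q)$.
\end{thma}

The simplest case is $t=1$, where $\gamma$ may be any root of $\gamma^4=\gamma+1$. The theorem places no restriction on the order of the operator or on extra factors in its classical limit.

The proof has three steps. In \S\S\ref{S3a}--\ref{S3c} we identify $\psi$ with a solution of a Lax system for the first $q$-Painlev\'e equation, evaluated on a formal solution $f(t,\hbar)$. In \S\ref{S3d} a descent argument shows that $f$ is algebraic over the field generated by $q$ and the coefficients of any annihilator of $\psi$. In \S\ref{S4} we resum $f$ and continue it along the whole ray $\hbar\in i\RR_{>0}$. At the points $\hbar=2\pi iN$, where $q=1$, an algebraic function of $\hbar$ and $q$ grows at most polynomially in $N$, whereas the resummed solution grows exponentially.

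One might hope to rescue the proposal by allowing transcendental coefficients. The same resummation rules this out.

\begin{thmb}[Theorem \ref{tB}]
For all but finitely many roots of unity $t$, the wave function of $C_{\gamma(t)}$, with any base point, is annihilated by no nonzero polynomial in $\hat x,\hat y$ whose coefficients are convergent series in $\hbar$.
\end{thmb}

An annihilator with \emph{formal} coefficients does exist (Remark \ref{formal}), so what fails is the summation in $\hbar$. We make no claim about curves of positive geometric genus, and we do not know whether Theorem B has any exceptions.

The first step is a $q$-analogue of results for the Painlev\'e equations \cite{IS,IMS}. It follows the determinantal method of \cite{BeE,BBE}, including the use of the second Lax equation to exclude poles at the node. Marchal \cite{Ma} adapted that method to difference equations. Uniformized conifold fibers are used to compute with the coordinate symbol in \cite[\S6]{DK} and \cite[\S4]{DKS}, and specializing a non-perturbative quantity to $q=1$, $\hbar\ne0$ is a device of \cite{GHM,DKS}. Our integral equation is the familiar passage from a $Y$-system to TBA form \cite{Za}; see \cite{DL} for its connection with $q$-Painlev\'e equations. The Stokes phenomenon of $q$-Painlev\'e I as $q\to1$ was studied by formal exponential asymptotics in \cite{JLL}.

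An appendix contains two estimates on the coefficients of $\log f$. Throughout, $u=\log x$, $v=\log y$ and $T=e^{\hbar\partial_u}$. Statements about poles of a series in $\hbar$ are meant coefficientwise.

\section{A conjecture on quantizable curves and its test cases}\label{S2}

\subsection{Wave functions}
Let $x(z),y(z)$ be rational functions on $\PP^1$. Assume that the zeros of $du$ are simple and that $dv$ is regular and nonzero there. Write $\cR$ for the set of these zeros, and $\sigma$ for the local involution preserving $x$. Put $\omega_{0,1}=v\,du$ and $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$. The remaining differentials are defined by
\begin{multline}\label{TR}
\omega_{g,n+1}(z',I)=\sum_{p\in\cR}\Res_{z=p}
\frac{\frac12\int_{\sigma z}^{z}\omega_{0,2}(z',\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\sigma z)}
\Big(\omega_{g-1,n+2}(z,\sigma z,I)\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\sigma z,I_2)\Big),
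\end{multline}
where $I=\{z_1,\dots,z_n\}$ and the prime omits terms containing $\omega_{0,1}$. For $2g-2+n>0$, the form $\omega_{g,n}$ has poles only on $\cR$, without residues \cite{EO}. The wave function with base point $z_0\in\PP^1\setminus\cR$ is
\begin{equation}\label{psi}
\psi=\frac{(du/dz)^{-1/2}}{z-z_0}\exp\Big(\frac1\hbar\int^z\! v\,du+\!\sum_{2g-2+n>0}\!\frac{\hbar^{2g-2+n}}{n!}\int_{z_0}^z\!\!\cdots\!\int_{z_0}^z\omega_{g,n}\Big),
\end{equation}
with $z-z_0$ omitted if $z_0=\infty$. The prescription of \cite[\S2.1]{GS} takes $z_0$ to be a pole of $du$.

Let $\hat x$ act by multiplication and $\hat y$ by $T$. The ratios $T^j\psi/\psi$ lie in $\CC(z)[[\hbar]]$ and depend only on $d\log\psi$. Let $\Omega$ be the algebraically closed field of formal Puiseux series in $\hbar$ over $\CC$.

\begin{defn}
For a subfield $K\subset\Omega$, we call $\psi$ \emph{$K$-holonomic} if $\sum_{j=0}^ma_j(x)\,T^j\psi=0$ for some $a_j\in K[x]$, not all zero.
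\end{defn}

\subsection{The conjecture}
In \cite{GS} the proposal consists of the $K_2$ criterion together with the expectation, for curves coming from geometry, that the corrections in $\hbar$ sum to powers of $q$. Singular curves are explicitly allowed. See \cite{Zh1,DM} for restatements. We give the proposal a precise form which asks for less, since it prescribes neither the classical limit nor the shape of the coefficients.

\begin{conj}[after \cite{GS}]\label{GS}
If a curve of genus zero as above has $\{x,y\}\in K_2(\CC(z))$ torsion, then $\psi$ is $\CC(q^{1/N})$-holonomic for some $N$.
\end{conj}

\subsection{Conifold fibers of local $\FF_1$}
Let $\gamma\in\CC\setminus\{0,-1,-\frac43\}$ and $t=\gamma^4/(1+\gamma)$. The curve \eqref{curve} is uniformized by
\begin{equation}\label{param}
x=\frac{(z+t/\gamma)(z+\gamma^2)}{z},\qquad y=\frac{z(z+t/\gamma)}{t}.
\end{equation}
Here $\sigma z=t\gamma/z$ is global and $\cR=\{z^2=t\gamma\}$. The condition $\gamma\neq-\frac43$ says that $dv\ne0$ on $\cR$. Since $\gamma^2-t/\gamma=t/\gamma^2$, the four \emph{punctures} $z=\infty,\,0,\,-\gamma^2,\,-t/\gamma$ are distinct. At these points, respectively,
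\[
y\sim x^2/t,\qquad y\sim t/x,\qquad y\sim1,\qquad y\sim x.
\]

\begin{lem}\label{symbol}
If $t$ is a root of unity, then $\{x,y\}$ is torsion.
\end{lem}
\begin{proof}
In $K_2(\CC(z))\otimes\QQ$ the symbol is alternating and ignores roots of unity. Put $g_1=z+t/\gamma$ and $g_2=z+\gamma^2$. Expanding both sides gives
\[
\{x,y\}=\{g_1g_2/z,\,zg_1\}=2\{\gamma g_1,\gamma z\}+\{g_2/\gamma^2,z/\gamma^2\}+\{\gamma^2g_2,\gamma^2g_1\}.
\]
The two entries of the three symbols on the right differ by $t$, $1$ and $t$. Each symbol therefore vanishes by the Steinberg relation.
\end{proof}

\section{From $q$-Painlev\'e I to the wave function}\label{S3}

In this section $\gamma\notin\{0,-1,-\frac43\}$ is arbitrary.

\subsection{The formal solution and its Lax pair}\label{S3a}
Regard $\gamma$ locally as a function of $s=\log t$, and write $h^\pm(s)=h(s\pm\hbar)$. The first $q$-Painlev\'e equation is
\begin{equation}\label{qP}
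f^+f^2f^-=t(1+f).
\end{equation}
Put $f=e^w$, $F(w)=\log(1+e^w)$ and $\Phi(w)=4w-F(w)$. Choose branches so that $w_0=\log\gamma$ satisfies $\Phi(w_0)=s$. Then \eqref{qP} becomes
\begin{equation}\label{logqP}
w^++2w+w^-=s+F(w),\qquad\text{that is,}\qquad w=w_0(s-\square w),
\end{equation}
where $\square=2\cosh(\hbar\partial_s)-2$ and the last expression is a composition of functions. This form shows that there is a unique solution $w=\sum_{k\ge0}w_k\hbar^k$, and that it is even in $\hbar$. We have
\begin{equation}\label{U}
U:=w_0'=\frac{1+\gamma}{4+3\gamma},\qquad U'=U(4U-1)(1-3U).
\end{equation}
Hence $w_k\in\QQ[U]$ for $k\ge1$, and $f\in\QQ(\gamma)[[\hbar]]$.

Set $a=ff^+$, $b=ff^-$, $c=a+t/f$ and $X=q^{1/2}x$, and define
\begin{equation}\label{lax}
A=\begin{pmatrix}-f&\frac{X-a}{t}\\[2pt] f(b-X)&\frac{(X-a)(X-b)}{t}-\frac Xf\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\[2pt] -\frac{tf}{q}&\frac{X-c}{q}\end{pmatrix}.
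\end{equation}
Then $\det A=X$. Equation \eqref{qP} reads $ab=t(1+f)$, so $\Tr A(0)=1$.

\begin{lem}\label{compat}
$A^-(x)J(x)=J(qx)A(x)$.
\end{lem}
\begin{proof}
Note that $t^-=t/q$ and $a^-=b$. By \eqref{qP} and its shift, both $c$ and $qb^-+t/f^-$ equal $t(1+f+f^-)/b$. These two expressions for $c$ give
\[
A_{22}=\frac{(X-b)(X-c)}t-f^-,\qquad A^-_{22}=\frac{(X-b)(qX-c)}t-f .
\]
The first identity shows that the top rows of the two products agree. The second does the same for the $(2,1)$ entries. The determinants agree and the $(1,1)$ entry is nonzero, so the remaining entries agree.
\end{proof}

\subsection{The WKB solution}\label{S3b}
Let $s$ vary in a small disc. We take $\partial_u$ at fixed $s$ and $\partial_s$ at fixed $x$, so that they commute with each other and with $\sigma$. Let $\cO$ be the ring of meromorphic functions of $(z,s)$, $z\in\PP^1$, with poles only along $z^2=t\gamma$. By \eqref{param}, $\partial_uz$ and $\partial_sz$ lie in $z\cO$. Thus both derivations preserve $\cO$ and $z^{\pm1}\cO$.

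\begin{lem}\label{ric}
The equation $qr^-+c+tf/r=X$ has a unique solution $r=z+O(\hbar)$, and $r\in z(1+\hbar\cO[[\hbar]])$. Put
\[
\ee=\binom1r,\qquad \ee^*=\frac{(r^\sigma,\,-1)}{r^\sigma-r},\qquad M=\ee\,\ee^* .
\]
Then $M$ is a projector with entries in $\cO[[\hbar]]$, and $M^\sigma=1-M$. Moreover $A\ee=\lambda\,T\ee$ for a series $\lambda=y+O(\hbar)$.
\end{lem}
\begin{proof}
At order $\hbar^k$ the equation determines $(1-t\gamma/z^2)r_k$, which by induction lies in $z\cO+\cO+z^{-1}\cO$. Since $z^j/(z^2-t\gamma)\in\cO$ for $j=0,1,2$, we get $r_k\in z\cO$. For the same reason $r-r^\sigma\in(z-\sigma z)(1+\hbar\cO[[\hbar]])$. The statements about $M$ follow.

The equation for $r$ says that $J\ee=r\ee^-$. By Lemma \ref{compat}, $J(qx)A\ee=r(A\ee)^-$. Hence the slope of $T^{-1}(A\ee)$ satisfies the same equation as $r$. At $\hbar=0$ we have $A\ee=y\ee$ by \eqref{param}, so this slope has leading term $z$. By uniqueness it equals $r$.
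\end{proof}

Now fix $s$. Define a WKB series $\varphi$, up to a constant factor, by
\begin{equation}\label{phi}
\hbar\,\partial_u\log\varphi=\frac{\hbar\partial_u}{e^{\hbar\partial_u}-1}\log\lambda .
\end{equation}
Then $T\varphi=\lambda\varphi$, so $\Psi=\varphi\ee$ solves $T\Psi=A\Psi$.

For a nonempty set $I=\{z_1,\dots,z_n\}$ of general points, write $x_j=x(z_j)$ and $M_j=M(z_j)$. Summing over the orderings of $I$, put
\[
C_I(x,x')=-\sum\frac{M_{j_1}\cdots M_{j_n}}{(x-x_{j_1})(x_{j_1}-x_{j_2})\cdots(x_{j_n}-x')},\qquad C_I=C_I(x,x).
\]
The determinantal correlators of \cite{BeE} are
\begin{equation}\label{corr}
\omega_1=d\log\varphi+\ee^*d\ee,\qquad
\omega_{n+1}(z,I)=\Tr\big(M(z)C_I\big)\,dx\,dx_1\cdots dx_n .
\end{equation}

\begin{lem}\label{poles}
The forms $\omega_1-\hbar^{-1}\omega_{0,1}$, $\omega_2-\omega_{0,2}$, and $\omega_n$ for $n\geq3$ are power series in $\hbar$. In the first variable they are rational, with poles only on $\cR$.
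\end{lem}
\begin{proof}
Only the location of the poles needs proof. Consider first $\omega_{n+1}(z,I)$ with $n\ge1$. Since $M$ is regular off $\cR$ and $C_I=O(x^{-2})$ at infinity, it suffices to examine $x=x_j$. For $n\geq2$, the matrix $C_I$ has a simple pole there with residue $[M_j,C_{I\setminus z_j}(x_j,x_j)]$. This has trace zero against both $M_j$ and $1-M_j$. For $n=1$, use $\Tr(M\,dM)=0$. It shows that $\Tr(M(z)M_1)$ equals $1$ near $z_1$, and $0$ near $\sigma z_1$, up to $O((x-x_1)^2)$. So $\omega_2$ has exactly the singularity of $\omega_{0,2}$.

Away from the punctures and $\cR$, the series $\ee,\ee^*,\lambda^{\pm1}$ are regular, and hence so is $\omega_1$. Rescaling $\ee$, with the corresponding changes in $\ee^*,\lambda,\varphi$, does not affect $\omega_1$. Near $z=\infty$ we replace $\ee$ by $\ee/r$. Then $V=(\ee,\ee^\sigma)$ is regular and invertible at each puncture, so $\ee^*d\ee$ is regular there.

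Let $\fm$ be the maximal ideal at a puncture. The operator $\partial_u$ maps regular functions into $\fm$, so $T$ acts trivially modulo $\fm$. From $AV=(TV)\operatorname{diag}(\lambda,\lambda^\sigma)$ we obtain $\lambda\lambda^\sigma\in X(1+\fm[[\hbar]])$. At $z=\infty$ the second row of $A$ gives $\lambda\in(X^2/t)(1+\fm[[\hbar]])$. At $z=-\gamma^2$ the value of $\lambda$ is an eigenvalue of $A(0)$, hence $0$ or $1$, and its leading term shows that it is $1$. The product formula handles the other two punctures.

In all four cases, then, $\lambda\in c_0X^k(1+\fm[[\hbar]])$, where $y\sim c_0x^k$. The term $k\hbar/2$ of $\log\lambda$ cancels in \eqref{phi} against $-\frac\hbar2\partial_u(ku)$. Thus $\partial_u\log\varphi-v/\hbar\in\fm[[\hbar]]$, and multiplying by $du$ gives a regular form.
\end{proof}

\subsection{Loop equations and the wave function}\label{S3c}
Near $p\in\cR$ fix a branch of $v$. Set $\boldsymbol\Psi=(\Psi,\Psi^\sigma)$ and $L=\hbar(\partial_u\boldsymbol\Psi)\boldsymbol\Psi^{-1}$. This is a $\sigma$-invariant power series $\sum L_k\hbar^k$, so its coefficients are meromorphic in $u$.

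\begin{lem}\label{L}
$L$ is holomorphic at $u(p)$.
\end{lem}
\begin{proof}
Write $A=\sum A_k\hbar^k$. The matrix $L_0=\log A_0$ is holomorphic, with a double eigenvalue at $u(p)$. The series $E(\tau)=\boldsymbol\Psi(u+\tau\hbar)\boldsymbol\Psi(u)^{-1}$ satisfies
\[
\partial_\tau E=L(u+\tau\hbar)E,\qquad E(0)=1,\qquad E(1)=A.
\]
Suppose that $L_0,\dots,L_{k-1}$ are holomorphic. Duhamel's formula then shows that $A_k-\int_0^1e^{(1-\tau)L_0}L_ke^{\tau L_0}d\tau$ is holomorphic. The linear map applied to $L_k$ here is invertible at $u(p)$, where $\operatorname{ad}L_0$ is nilpotent. So $L_k$ is holomorphic.
\end{proof}

\begin{prop}\label{TT}
$\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega_{g,n}$ for all $n\ge1$.
\end{prop}
\begin{proof}
Work near $p\in\cR$ and suppress the factors $dx_j$. Put $C_\emptyset=L/(\hbar x)$. Then $\partial_xM=[C_\emptyset,M]$, and the second formula of \eqref{corr} holds for $I=\emptyset$ as well. Every $C_I$ is holomorphic at $x(p)$, and
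\begin{equation}\label{lin}
\omega_{n+1}(z,I)+\omega_{n+1}(\sigma z,I)=\Tr C_I\,dx .
\end{equation}

Next, set $C_\emptyset(x,x')=1/(x'-x)$ for $x\ne x'$. By definition,
\[
\omega_{n+2}(z,z',I)=-\sum_{I_1\sqcup I_2=I}\Tr\big(M(z)C_{I_1}(x,x')M(z')C_{I_2}(x',x)\big)dx\,dx'.
\]
As $z'\to\sigma z$ we have
\[
\frac{M(z)M(z')}{x'-x}\to MC_\emptyset M^\sigma,\qquad \frac{M(z')M(z)}{x-x'}\to M^\sigma C_\emptyset M.
\]
So the sum of traces tends to $\sum\Tr(MC_{I_1}M^\sigma C_{I_2})$. Computing in a basis where $M=\operatorname{diag}(1,0)$ gives
\begin{multline}\label{quad}
\omega_{n+2}(z,\sigma z,I)+\sum_{I_1\sqcup I_2=I}\omega_{|I_1|+1}(z,I_1)\,\omega_{|I_2|+1}(\sigma z,I_2)\\
=\frac12\sum_{I_1\sqcup I_2=I}\big(\Tr C_{I_1}\Tr C_{I_2}-\Tr (C_{I_1}C_{I_2})\big)dx^2 .
\end{multline}

Let $\eta(z)$ be the coefficient of $\hbar^k$ in $\omega_{n+1}(z,I)$, with $k\ge0$. Let $\mathcal W$ be the coefficient of $\hbar^{k-1}$ on the left of \eqref{quad}, omitting the two terms that contain $\omega_{0,1}$. It involves only coefficients of order less than $k$. Since $v-v^\sigma$ has a simple zero at $p$, equations \eqref{lin} and \eqref{quad} show that
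\[
\eta(z)-\frac{\mathcal W}{\omega_{0,1}(z)-\omega_{0,1}(\sigma z)}\quad\text{is holomorphic at }p .
\]

For $k=0$ we have $\mathcal W=0$. By Lemma \ref{poles}, and because $\PP^1$ has no nonzero holomorphic $1$-forms, the only nonzero coefficient of order zero is $\omega_{0,2}$. For $k\ge1$, Lemma \ref{poles}, Cauchy's formula and \eqref{lin} give
\[
\eta(z')=\sum_{p\in\cR}\Res_{z=p}\frac12\Big(\frac{dz'}{z'-z}-\frac{dz'}{z'-\sigma z}\Big)\eta(z).
\]
Substituting the polar part of $\eta$ yields the recursion \eqref{TR}. The proposition follows by induction on $k$.
\end{proof}

We also need the \emph{exponential formula}. Let $\mathsf K(x,x')$ be $1/(x-x')$ plus any formal power series over a $\QQ$-algebra. Let $\mathsf W_1(x)$ be the value of that series at $x'=x$. For $n\ge2$, summing over $n$-cycles $\pi$, put
\[
\mathsf W_n=(-1)^{n-1}\sum_\pi\prod_j\mathsf K(x_j,x_{\pi(j)})-\frac{\delta_{n,2}}{(x_1-x_2)^2}.
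\]
Then
\begin{equation}\label{expf}
(x-x')\,\mathsf K(x,x')=\exp\sum_{n\ge1}\frac1{n!}\int_{x'}^x\!\!\cdots\!\int_{x'}^x\mathsf W_n\,dx_1\cdots dx_n .
\end{equation}
Indeed, the coefficients of the series are affine coordinates on the Sato Grassmannian. So the left side is the value of a KP tau function $\tau$ at $p_j=x^j-x'^j$. The $\mathsf W_n$ are the $n$-point functions of $\log\tau$ by \cite[\S5]{Zh2} (see also \cite[\S3.1]{ABDKS}), and \eqref{expf} is Taylor's formula for $\log\tau$.

\begin{thm}\label{tC}
Let $z_0\notin\cR$, and let $\ell\in\CC[[\hbar]]^2$ be a row of $M(z_0)$ with nonzero leading term. Then, up to a constant factor,
\[
\psi=\frac{x^{1/2}}{x-x(z_0)}\;\ell\,\Psi ,
\]
where the denominator is omitted if $x(z_0)=\infty$.
\end{thm}
\begin{proof}
Suppose first that $z_0$ is not a puncture. Apply \eqref{expf} to the kernel $\ee^*(z')\ee(z)/(x-x')$, expanded at $z_0$, and set $z'=z_0$. Its cyclic sums are the $\omega_n$ for $n\geq2$, and $\mathsf W_1dx=\omega_1-d\log\varphi$. Moreover
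\[
\exp\frac12\int_{z_0}^z\!\int_{z_0}^z\Big(\omega_{0,2}-\frac{dx_1dx_2}{(x_1-x_2)^2}\Big)
=\text{const}\cdot\frac{x-x(z_0)}{(z-z_0)\sqrt{dx/dz}} .
\]
With Proposition \ref{TT} and \eqref{psi}, this proves the claim. The claim is an identity of logarithmic differentials whose coefficients depend continuously on $z_0$, so it extends to the punctures.
\end{proof}

\begin{rem}\label{formal}
In particular $\psi$ is $\Omega$-holonomic. For $z_0=0$ we have $\ell=(1,0)$, and $x^{-1/2}\psi$ is annihilated by
\[
(X-a)(T^2+fT)-(qX-a)(A_{22}T-X).
\]
The classical limit is the polynomial in \eqref{curve} times $(x-\gamma^2)/t$. The extra factor vanishes at the node $(\gamma^2,-\gamma)$.
\end{rem}

\subsection{Descent}\label{S3d}
It remains possible that some operator of higher order has better coefficients. The following result controls all annihilators at once.

\begin{prop}\label{descent}
Let $K\subset\Omega$ be an algebraically closed field containing $\CC(q)$. If $\psi$ is $K$-holonomic for some base point, then $f\in K$.
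\end{prop}

For arbitrary $f,a,b\in\Omega^\times$ with $ab=t(1+f)$, define $A$ by \eqref{lax}. Let $\cN_A$ be the space of row vectors $\Omega(x)^2$ with the action $T\cdot m=m(qx)A(x)$. It is a module over the skew ring $\mathcal A=\Omega(x)[T^{\pm1}]$.

\begin{lem}\label{rigid}
The module $\cN_A$ is simple. If $\cN_A\cong\cN_{A'}$, where $A'$ is built from $(f',a',b')$ and the same $t$, then $f=f'$.
\end{lem}
\begin{proof}
A submodule of rank one is spanned by a pair $m=(m_1,m_2)$ of coprime polynomials with $m(qx)A=\mu m$. Here $\mu$ is a polynomial. Since $Xm(qx)=\mu\,m\adj A$, it divides $x$. The second entry of the first relation forces $m_2\ne0$ and $\deg m_1=\deg m_2+1$. The first entry of the second relation is
\[
Xm_1(qx)=\mu\,(m_1A_{22}-m_2A_{21}).
\]
Its right side has larger degree than its left side, a contradiction.

An isomorphism is a matrix $G\in GL_2(\Omega(x))$ with $G(qx)A=A'G$. Equivalently, $\adj(A')G(qx)=G\adj A$. The poles of $G$ in $\Omega^\times$ form a finite set stable under multiplication by $q$, so there are none. Let $x^dG_*$ be the highest or the lowest term of the Laurent polynomial $G$. Then
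\[
q^dG_*E=E'G_*,\qquad q^d(1-E')G_*=G_*(1-E).
\]
Here $E=E'=\operatorname{diag}(0,1)$ for the highest term, while $E=A(0)$ and $E'=A'(0)$ for the lowest. In both cases $E$ and $E'$ are idempotent. The relations show that the blocks $E'G_*(1-E)$ and $(1-E')G_*E$ vanish, and that $q^d-1$ kills the other two blocks. Hence $d=0$ in both cases, and $G$ is constant and diagonal. The $(1,1)$ entries of $GA=A'G$ now give $f=f'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
By Theorem \ref{tC}, some nonzero $\hat P=\sum p_j(x)T^j$ with $p_j\in K[x]$ annihilates $\ell\Psi$. So the polynomial row vector
\[
\hat P\cdot\ell=\sum_jp_j(x)\,\ell\,A(q^{j-1}x)\cdots A(qx)A(x)
\]
annihilates $\ee$. Applying $\sigma$, it also annihilates $\ee^\sigma$, and is therefore zero.

Apply an automorphism $\iota$ of $\Omega$ over $K$ to this identity. It shows that $\hat P$ kills the nonzero element $\iota(\ell)$ of the simple module $\cN_{\iota(A)}$. Thus every $\cN_{\iota(A)}$ is a quotient of $\mathcal A/\mathcal A\hat P$. The latter has finite length, so only finitely many isomorphism classes occur. By Lemma \ref{rigid}, $f$ has a finite orbit under $\operatorname{Aut}(\Omega/K)$. An element transcendental over $K$ has an infinite orbit, so $f\in K$.
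\end{proof}

\section{The formal solution at finite Planck constant}\label{S4}

We now study $w=\log f$ analytically. Write $\hbar=i\theta$.

\subsection{The principal root}
Let $F$ be the branch of $\log(1+e^w)$ on $\CC\setminus\pm i[\pi,\infty)$ which is real on $\RR$. Thus $F(w)=w+F(-w)$. Put
\[
\cG=\{|\Re w|>\tfrac34\}\cup\{|\Im w|<\tfrac52\},\qquad D=\{|\Im s|<|\Re s|+3.25\}.
\]
For $w\in\overline\cG$ with $\Re w\le0$ we have
\begin{equation}\label{052}
0.52\le\min(1-e^{-3/4},\,\sin\tfrac52)\le|1+e^w|\le2 .
\end{equation}
It follows that $|F'|<1.93$ on $\overline\cG$. Since $F''$ is bounded within distance $\frac14$ of $\overline\cG$, we may fix $\varepsilon\in(0,\frac14]$ such that $|F'|\le1.95$ within distance $\varepsilon$ of $\overline\cG$.

\begin{lem}\label{w0}
The solution of $\Phi(w_0)=s$ which is real at $s=0$ extends to a holomorphic map $w_0\colon D\to\cG$ with $|w_0'|\le\frac12$.
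\end{lem}
\begin{proof}
On $\partial\cG$ we have $|\Re\Phi|\le3+\log2$ by \eqref{052}. We also have $|\Im F(w)|\le|\Im w|+\frac\pi6$ there. On the horizontal sides this holds because $\arg(1+e^w)$ lies between $0$ and $\Im w$, and on the vertical sides because $e^{-3/4}<\frac12$. Therefore
\[
|\Im\Phi|-|\Re\Phi|\ge\tfrac{15}2-\tfrac\pi6-3-\log2>3.25\quad\text{on }\partial\cG,
\]
so $\Phi(\partial\cG)$ misses $D$. As $|\Phi'|\ge2$ on $\overline\cG$, every path of finite length in $D$ starting at $0$ lifts to $\cG$. Finally, $D$ is simply connected.
\end{proof}

The principal root at $t=e^{i\vartheta}$ is $e^{w_0(i\vartheta)}$. From now on $w(s,\hbar)$ denotes the formal solution with leading term $w_0$.

\subsection{Resummation}
Let $\kappa(\xi)=\xi/(2\sinh\pi\xi)$, and let $\Lambda=e^{i\beta}\RR$ with $|\beta|<\frac\pi2$. Using $|\sinh\pi\xi|\ge\sinh\pi|\Re\xi|$, we have
\begin{equation}\label{norm}
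\int_\Lambda\kappa\,d\xi=\frac14,\qquad\int_\Lambda|\kappa\,d\xi|\le\frac1{4\cos^2\beta}.
\end{equation}
If $h$ is holomorphic, of at most linear growth, on the closed strip between $\Lambda\pm i$, then
\begin{equation}\label{inv}
\int_\Lambda\kappa(\xi)\big(h(\xi+i)+2h(\xi)+h(\xi-i)\big)d\xi=h(0).
\end{equation}
To see this, change variables in the two shifted terms and use $\kappa(\xi\mp i)=-(\xi\mp i)/(2\sinh\pi\xi)$. Move the contours back to $\Lambda$, passing above and below $0$ respectively. What remains is the clockwise integral of $ih(\xi)/(2\sinh\pi\xi)$ around $0$.

Fix $\alpha\in(\frac\pi4,\frac\pi2)$ with $1.95/(4\cos^2\alpha)\le0.99$. For small $\theta_0>0$, let $\cU$ be the open set of pairs $(s,\theta)$ with $0<|\theta|<\theta_0$ for which some $\phi\in[-\frac\pi4,\frac\pi4]$ satisfies
\begin{equation}\label{adm}
|\Im s-\Re s\tan\phi|<3.2,\qquad|\arg\theta-\phi|<\alpha .
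\end{equation}
Such $s$ lie in $D'=\{|\Im s|<|\Re s|+3.2\}$. The set $\cU$ contains $\Diamond\times S$, where
\[
\Diamond=\{|\Re s|+|\Im s|<3.2\},\qquad S=\{0<|\theta|<\theta_0,\ |\arg\theta|<\tfrac\pi4+\alpha\}.
\]
Note that $\Diamond$ contains $[-i\pi,i\pi]$, and that \emph{the opening of $S$ exceeds $\pi$}.

For $h$ holomorphic on $\cU$, of at most linear growth in $s$, define
\[
(\cK h)(s,\theta)=\int_{\theta^{-1}e^{i\phi}\RR}\kappa(\xi)\,h(s+\theta\xi,\theta)\,d\xi .
\]
The conditions \eqref{adm} are preserved along the contour. For given $(s,\theta)$ the admissible $\phi$ form an interval, so by Cauchy's theorem the integral does not depend on $\phi$. Hence $\cK h$ is holomorphic on $\cU$.

\begin{prop}\label{sum}
For small $\theta_0$ there is a holomorphic function $W$ on $\cU$ such that $|W-w_0|\le\varepsilon$ and
\begin{equation}\label{TBA}
W=\tfrac s4+\cK F(W).
\end{equation}
It has asymptotic expansion $w(s,i\theta)$ as $\theta\to0$. If $s\in\Diamond$ and the series $w(s,\hbar)$ converges, then $W(s,\theta)=w(s,i\theta)$ for small $\theta\in S$.
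\end{prop}
\begin{proof}
Since $F(w_0)=4w_0-s$, the equation for $\eta=W-w_0$ is
\[
\eta=\cK\big(F(w_0+\eta)-F(w_0)\big)+(\cK-\tfrac14)F(w_0).
\]
On the closed ball of radius $\varepsilon$ in $H^\infty(\cU)$, the first term has Lipschitz constant at most $0.99$ by \eqref{norm}. The second term is $O(\theta_0)$, because $F(w_0)$ has bounded derivative. So for small $\theta_0$ there is a fixed point.

Put $W_N=\sum_{k<N}w_k\hbar^k$. By Lemma \ref{upper} there is $\delta>0$, independent of $N$, such that $|W_N-w_0|\le\varepsilon$ when $|\hbar|\le\delta/N$ and $s$ is within $2\delta$ of $D'$. The error
\[
\rho_N=W_N^++2W_N+W_N^--s-F(W_N)
\]
is bounded uniformly in $N$ for $s\in D'$ and $|\hbar|\le\delta/N$. It vanishes to order $N$ at $\hbar=0$, so the Schwarz lemma gives $|\rho_N|\le C(N|\hbar|/\delta)^N$. By \eqref{inv}, $W_N=\frac s4+\cK F(W_N)+\cK\rho_N$. Subtract this from \eqref{TBA} and take the supremum over $s$ at fixed $\theta$. We obtain
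\[
|W-W_N|\le100\,C\,(N|\theta|/\delta)^N\qquad(|\theta|\le\delta/N),
\]
which proves the asymptotic expansion.

If the series converges at $s\in\Diamond$, take $N=\lfloor\delta/(e|\theta|)\rfloor$. Then $W(s,\theta)-w(s,i\theta)$ is $O(e^{-c_0/|\theta|})$ as $\theta\to0$ in $S$, for some $c_0>0$. By Watson's theorem, a holomorphic function with this decay in a sector of opening greater than $\pi$ is zero.
\end{proof}

\subsection{Growth at the points $q=1$}

\begin{prop}\label{growth}
For $s\in[-i\pi,i\pi]$, the function $W(s,\theta)$ continues real-analytically to all $\theta>0$, and $\Re W(s,\theta)\ge c_1\theta$ with $c_1>0$.
\end{prop}
\begin{proof}
On the strip $|\Im w|\le\frac\pi2$ we have
\begin{equation}\label{strip}
|F'|\le1,\qquad|\Im F(w)|\le|\Im w|,\qquad0\le\Re F(w)-(\Re w)_+\le\log2,
\end{equation}
where $(\cdot)_+=\max(\cdot,0)$. Let $\nu(\xi)$ be $\xi/4$ for $\xi\le0$ and $\xi/3$ for $\xi\ge0$, so that $4\nu-\nu_+=\xi$. For $\theta>0$ consider the equation on $\RR$
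\begin{equation}\label{real}
h(\xi)=\frac{s+\theta\xi}4+\int_\RR\kappa(\xi'-\xi)F(h(\xi'))\,d\xi' .
\end{equation}
We seek $h=\theta\nu+\eta$, with $\eta$ bounded and continuous and $|\Im\eta|\le\frac\pi2$. The kernel is positive, of mass $\frac14$, and decays exponentially. By \eqref{strip}, the right side of \eqref{real} differs from $\theta\nu$ by a bounded function, and its imaginary part is at most $\frac\pi4+\frac\pi8$ in absolute value. It is a contraction of ratio $\frac14$ in $\eta$. So there is a unique solution $h_\theta$.

Now let $(\theta,\eta)$ vary in a small complex neighborhood of such a solution. Then $\theta\nu+\eta$ stays in $\cG$: its real part is large in absolute value for large $|\xi|$, and its imaginary part is less than $\frac\pi2$ in absolute value elsewhere. Also $F(\theta\nu+\eta)-\theta\nu_+$ stays uniformly bounded. The fixed-point map is therefore holomorphic in $(\theta,\eta)$. By the implicit function theorem, $h_\theta(0)$ is real-analytic in $\theta$.

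We claim that $h_\theta(0)=W(s,\theta)$ for small $\theta>0$. Where $|\Im w_0|\le\frac\pi2$, \eqref{strip} gives $|\Im\Phi(w_0)|\ge3|\Im w_0|$. By connectedness, $|\Im w_0|\le\frac\pi3$ throughout $|\Im s|\le\pi$. Then \eqref{strip} gives $w_0(s+\theta\xi)=\theta\nu(\xi)+O(1)$. So $\xi\mapsto W(s+\theta\xi,\theta)$ belongs to the class considered above. It solves \eqref{real} by \eqref{TBA} with $\phi=0$, and the claim follows by uniqueness.

Finally, $\Re F\ge0$ gives $\Re h_\theta(\xi)\ge\theta\xi/4$. Inserting this in \eqref{real} and using $\Re F(w)\ge(\Re w)_+$, we get
\[
\Re h_\theta(0)\ge\frac\theta4\int_0^\infty\xi\,\kappa(\xi)\,d\xi .\qedhere
\]
\end{proof}

\begin{thm}\label{tA}
Let $|t|=1$ and $\gamma=\gamma(t)$. Then $f$ is transcendental over $\CC(\hbar,q)$. Consequently $\psi$ is not holonomic over the algebraic closure of $\CC(\hbar,q)$, for any base point. In particular, Conjecture \ref{GS} is false.
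\end{thm}
\begin{proof}
Write $t=e^s$ with $s\in(-i\pi,i\pi]$. Suppose that $Q(\hbar,q,f)=0$ for a nonzero polynomial $Q$, which we may take not divisible by $q-1$. Since $\hbar$ and $q$ are algebraically independent, $f$ is algebraic over the field of convergent Laurent series. By the Newton--Puiseux theorem it converges.

By Proposition \ref{sum}, $Q(i\theta,e^{i\theta},e^{W(s,\theta)})=0$ for small $\theta>0$. By Proposition \ref{growth} this holds for all $\theta>0$. Taking $\theta=2\pi N$ gives
\[
Q(2\pi iN,1,Y_N)=0,\qquad|Y_N|\ge e^{2\pi c_1N},
\]
for every positive integer $N$, where $Y_N=e^{W(s,2\pi N)}$. But $Q(\hbar,1,Y)$ is a nonzero polynomial. For large $N$, its roots in $Y$ at $\hbar=2\pi iN$ are bounded by a power of $N$. This contradiction proves the first assertion. The others follow from Proposition \ref{descent} and Lemma \ref{symbol}.
\end{proof}

\begin{rem}
(i) Since $f\in\QQ(\gamma)[[\hbar]]$, we may apply automorphisms of $\CC$ to its coefficients. So for roots of unity $t$ the theorem holds for all Galois conjugates of $\gamma(t)$. For $t=1$ these are the four roots of $\gamma^4-\gamma-1$.

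(ii) Requiring the symbol to be zero, rather than torsion, does not help. If $N\{x,y\}=0$, the curve parametrized by $(x,y^N)$ has trivial symbol. By the homogeneity of \eqref{TR}, its wave function is $\psi$ with $\hbar$ replaced by $\hbar/N$. An annihilator of it would give an annihilator of $\psi$ which is polynomial in $x$ and $T^N$.
\end{rem}

\subsection{Divergence}

\begin{thm}\label{tB}
The set of $s\in\Diamond$ at which $w(s,\hbar)$ converges has no accumulation point in $\Diamond$. Consequently, for all but finitely many $t$ with $|t|=1$, the wave function of $C_{\gamma(t)}$ is not holonomic over the field of convergent Puiseux series, for any base point.
\end{thm}
\begin{proof}
The series $w$ is even in $\hbar$. So at each point of convergence, Proposition \ref{sum} gives $W(s,\theta)=W(s,-\theta)$ for small $\theta\in S\cap(-S)$, and hence on all of $S\cap(-S)$. If such points accumulate, this identity holds for every $s\in\Diamond$.

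The sectors $\pm S$ cover a punctured disc. Thus $W-w_0$ extends to a holomorphic function on $\Diamond\times\{|\theta|<\theta_0\}$, bounded by $\varepsilon$. Cauchy's inequality gives $|w_k|\le\varepsilon\theta_0^{-k}$ on $\Diamond$ for $k\ge1$. This contradicts Lemma \ref{lower}.

The second assertion follows from Proposition \ref{descent}, because $[-i\pi,i\pi]$ is compact in $\Diamond$ and the convergent Puiseux series form an algebraically closed field.
\end{proof}

\appendix
\section{Two estimates for the formal solution}

\begin{lem}\label{upper}
There is a constant $C$ such that $|w_k(s)|\le C^{k+1}k!$ for all $k\ge1$ and all $s$ within $\frac1{200}$ of $D'$.
\end{lem}
\begin{proof}
Let $R=\frac1{100}$ and $s_1\in D'$. The disc of radius $2R$ about $s_1$ lies in $D$. On the disc of radius $R$ use the Nagumo norms
\[
\|h\|_k=\sup\,(R-|s-s_1|)^k|h(s)|,
\]
which satisfy $\|h'\|_{k+1}\le e(k+1)\|h\|_k$ and $\|h\tilde h\|_{k+l}\le\|h\|_k\|\tilde h\|_l$. For $h=\sum h_k\hbar^k$ put $\mathbf N(h)=\sum\|h_k\|_k\hbar^k/k!$. Writing $\ll$ for coefficientwise domination, we have $\mathbf N(h\tilde h)\ll\mathbf N(h)\mathbf N(\tilde h)$ and $\mathbf N(\hbar\partial_sh)\ll e\hbar\,\mathbf N(h)$.

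By \eqref{logqP}, the series $\tilde w=w-w_0(s_1)$ satisfies $\tilde w=\sum_{m\ge0}c_m(-\square\tilde w)^m$, where $c_0=w_0-w_0(s_1)$ and $c_m=w_0^{(m)}/m!$ for $m\geq1$. Lemma \ref{w0} and Cauchy's inequality give $|c_m|\le R^{1-m}$. By induction on the order, $\mathbf N(\tilde w)$ is dominated by the solution of
\[
Y=\frac{R}{1-R^{-1}(2\cosh(e\hbar)-2)\,Y},\qquad Y(0)=R.
\]
This solution is holomorphic at $\hbar=0$ and independent of $s_1$.
\end{proof}

\begin{lem}\label{lower}
There is $\rho>0$ such that $\sup_\Diamond|w_{2j}|\ge(j!)^2\rho^{5j-1}$ for all $j\ge1$.
\end{lem}
\begin{proof}
Write \eqref{logqP} as
\[
\sum_{m\ge1}\frac{\Phi^{(m)}(w_0)}{m!}(w-w_0)^m=-\square w.
\]
Since $F'(w_0)=4-1/U$ and $F''=F'(1-F')$, each $\Phi^{(m)}(w_0)$ is a polynomial in $1/U$. In particular $\Phi'(w_0)=1/U$ and $\Phi''(w_0)=12+O(1/U)$. By \eqref{U}, $\partial_sU^n=-12nU^{n+2}+\cdots$.

We claim that $w_{2j}=(-1)^{j-1}b_jU^{5j-1}+\cdots$, where the dots denote terms of lower degree, $b_1=12$, and
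\[
b_j=144(5j-6)(5j-4)\,b_{j-1}+6\sum_{l=1}^{j-1}b_lb_{j-l}\qquad(j\ge2).
\]
For $j=1$ this follows from $w_2=-UU'$. For $j\ge2$, compare the coefficients of $\hbar^{2j}U^{5j-2}$. By induction, the terms with $m\ge3$ and the derivatives of order at least four have degree at most $5j-3$, so they do not contribute. This proves the claim.

It follows that $b_j\ge(j!)^2$. The open set $U(\Diamond)$ contains a closed disc of some radius $\rho$. Cauchy's inequality for the leading coefficient of $w_{2j}$ on that disc completes the proof.
\end{proof}

\end{document}
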